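\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist{nosep}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\inv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\bs}{\backslash}
\newcommand{\sm}{\smallsetminus}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Ph}{\mathrm{Ph}}
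\newcommand{\PH}{\mathbf{Ph}}
\newcommand{\PK}{\mathcal K}
\newcommand{\Jc}{\mathcal J}
\newcommand{\Tree}{\mathcal T}

\title{On the perfect kernel of Baumslag-Solitar groups:\\
a short proof by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carderi, Gaboriau, Le Ma\^itre and Stalder computed the perfect kernel of the
space of subgroups of every Baumslag-Solitar group, and split it into
topologically transitive pieces. We give short proofs of both theorems. They
rest on one ping-pong argument in the Bass-Serre tree, which approximates a
subgroup by its doubles across distant vertices. The computation of the perfect
kernel then involves no arithmetic. After one divisibility check, the same
argument shows that the action on each piece is highly topologically transitive.
\end{abstract}

{\small\noindent\textbf{MSC-classification:} 20E06; 20E08; 20F65; 37B05.}

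\tableofcontents

\section{Introduction and presentation of the results}

Fix two non-zero integers $m$ and $n$, and let
\[
\Gamma=\BS(m,n)\coloneqq\la b,t\mid tb^mt\inv=b^n\ra
\]
be the corresponding Baumslag-Solitar group \cite{BS}. Its subgroups form a
compact subspace $\Sub(\Gamma)$ of $\{0,1\}^\Gamma$, on which $\Gamma$ acts by
conjugation. Carderi, Gaboriau, Le Ma\^itre and Stalder studied this dynamical
system in \cite{CGLMS}. The three theorems below are theirs, apart from a
strengthening of Theorem~\ref{thm:B} due to \cite{GLMS}. Our contribution is a
simpler way of proving them.

\subsection{The perfect kernel}

The \textbf{perfect kernel} $\PK(\Gamma)$ is the largest subset of
$\Sub(\Gamma)$ that has no isolated point. We write $\Sub_{[\infty]}(G)$ for the
set of infinite index subgroups of a group $G$, and we put
\[
\Jc\coloneqq\{\Lambda\in\Sub(\Gamma)\colon
\Lambda\bs\Gamma/\la b\ra\text{ is infinite}\}.
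\]

\begin{theoremintro}[{\cite[Theorem A]{CGLMS}}]\label{thm:A}
If $\abs m=1$ or $\abs n=1$, then $\PK(\Gamma)=\emptyset$. Otherwise
$\PK(\Gamma)=\Jc$, and this set is equal to
\begin{enumerate}
\item $\Sub_{[\infty]}(\Gamma)$ when $\abs m\neq\abs n$;
\item $\pi\inv\big(\Sub_{[\infty]}(\Gamma/\la b^m\ra)\big)$ when
$\abs m=\abs n$, where $\pi$ sends a subgroup to its image in
$\Gamma/\la b^m\ra$.
\end{enumerate}
\end{theoremintro}

\subsection{Dynamics on the perfect kernel}

Let $\abs k_p$ denote the $p$-adic valuation of $k$. Following \cite{CGLMS}, the
\textbf{phenotype} of a positive integer $k$ is
\[
\Ph(k)\coloneqq\prod_{p\text{ prime}\colon \abs m_p=\abs n_p<\abs k_p}
p^{\abs k_p},
\]
and $\Ph(\infty)\coloneqq\infty$. The phenotype of a subgroup is
$\PH(\Lambda)\coloneqq\Ph([\la b\ra:\Lambda\cap\la b\ra])$. For every value $q$
of $\Ph$, set $\PK_q\coloneqq\PK(\Gamma)\cap\PH\inv(q)$.

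An action on a space $X$ is \textbf{topologically transitive} if every non-empty
open set has a translate meeting any other prescribed non-empty open set. It is
\textbf{highly topologically transitive} if the diagonal action on $X^r$ is
topologically transitive for all $r\geq1$.

\begin{theoremintro}[{\cite[Theorem B]{CGLMS}, \cite{GLMS}}]\label{thm:B}
Let $\abs m,\abs n\geq2$. The sets $\PK_q$ form a countably infinite partition
of $\PK(\Gamma)$ into non-empty invariant subsets. In $\PK(\Gamma)$, the set
$\PK_\infty$ is closed and the remaining ones are open. The action on each
$\PK_q$ is topologically transitive, and even highly topologically transitive.
\end{theoremintro}

The proof also yields the following interpretation of the phenotype.

\begin{theoremintro}[{\cite[Theorem C]{CGLMS}}]\label{thm:C}
Let $\abs m,\abs n\geq2$ and $k,\ell\in\Z_{\geq1}\cup\{\infty\}$. Then
$\Ph(k)=\Ph(\ell)$ if and only if some transitive $\Gamma$-set has two distinct
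$\la b\ra$-orbits of sizes $k$ and $\ell$.
\end{theoremintro}

\subsection{Ideas of the proofs}

A finitely generated $\Lambda\in\Jc$ preserves a subtree $Y$ of the Bass-Serre
tree, and there are vertices $v$ arbitrarily far from $Y$. Let $z$ generate the
stabilizer of $v$ in $\Gamma$. On the one hand, $z$ moves every edge at $v$, so
$v$ separates $Y$ from $zY$. On the other hand, the stabilizer of $v$ is
abelian, so $\Lambda$ and $z\Lambda z\inv$ meet it in the same subgroup. This is
all one needs to play ping-pong with the \textbf{double}
\[
\la\Lambda,\ z\Lambda z\inv\ra .
\]
The double lies in $\Jc$ and tends to $\Lambda$ as $v$ moves away from $Y$. It
differs from $\Lambda$ unless $\Lambda$ fixes an edge, and that case is settled
by hand. This is the heart of Theorem~\ref{thm:A}.

For Theorem~\ref{thm:B} we use $\la\Lambda,z\Lambda'z\inv\ra$, where $\Lambda'$
is a second subgroup with the same phenotype. We then need a distant vertex at
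which $\Lambda$ and $\Lambda'$ have the same stabilizer. After a conjugation,
the vertex $t^Nbt^{-2N}\la b\ra$ will do for all large $N$.

\subsection{Earlier work}

The proofs in \cite{CGLMS} pass from subgroups to partial actions, and from
these to labeled graphs called $(m,n)$-graphs. The graphs are joined by a path
built with an arithmetic algorithm, welded, saturated, and finally realized by
actions. All these steps are used already for Theorem~\ref{thm:A}. High
topological transitivity \cite{GLMS} and Bontemps' extensions to generalized
Baumslag-Solitar groups \cite{Bon1,Bon2} are obtained by developing the same
framework. None of these constructions is needed here. Our external inputs are
the Cantor-Bendixson theorem and the basics of Bass-Serre theory.

Several ingredients are borrowed. The phenotype, Equation~\eqref{eq:transfer}
and its consequence Lemma~\ref{lem:invariance} come from \cite{CGLMS}. So do the
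arguments of Section~\ref{sec:explicit}, where the solvable case goes back to
\cite[Corollary 8.4]{BLT}, and the use of a countable neighborhood to exclude a
subgroup from $\PK(\Gamma)$. Lemma~\ref{lem:far} takes the place of the
connecting lemma of \cite{CGLMS}. It is related to the maximal forest
saturations of \cite{CGLMS,GLMS}, which describe the stabilizers outside an
invariant subtree.

Ping-pong over a common subgroup is the classical Klein-Maskit combination
argument \cite[Chapter VII]{Mas}, and doubles are a standard use of it. In
spaces of subgroups, the closest geometric approach is that of Azuelos and
Gaboriau \cite{AG}; see also Hull, Minasyan and Osin \cite{HMO}. The theorem of
\cite{AG} on trees asks for two edges whose stabilizers have finite
intersection, and the Bass-Serre tree of $\Gamma$ has no such pair. The point of
the present note is that conjugating by $z$ makes this hypothesis unnecessary
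for $\Gamma$.

\section{Preliminaries and notations}

Except at the end of Section~\ref{sec:explicit}, we assume that
$\abs m,\abs n\geq2$. We write $B\coloneqq\la b\ra$, and we agree that
$\la b^\infty\ra$ is the trivial group and that $\gcd(\infty,k)=\abs k$. The
homomorphism $\chi\colon\Gamma\to\Z$ is defined by $\chi(b)=0$ and $\chi(t)=1$.

\subsection{Space of subgroups}

A sequence $(\Delta_j)$ converges to $\Lambda$ in $\Sub(\Gamma)$ when, for each
$g\in\Gamma$, the conditions $g\in\Delta_j$ and $g\in\Lambda$ are equivalent for
all large $j$. In particular, $\Lambda$ is the limit of an increasing sequence
of finitely generated subgroups of $\Lambda$, which may be taken to contain the
cyclic group $\Lambda\cap B$. By the Cantor-Bendixson theorem
\cite[Section 6.B]{Kec}, $\PK(\Gamma)$ is the set of points with no countable
neighborhood, and it contains every subset without isolated points.

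\subsection{The Bass-Serre tree}

Let $\Tree$ be the Bass-Serre tree of $\Gamma$ \cite[Section I.5]{Ser}. Its
vertex set is $V=\Gamma/B$, and it has one positive edge $g\la b^n\ra$ from $gB$
to $gtB$ for each coset of $\la b^n\ra$. We denote by $d$ its metric, by $o$ the
vertex $B$, and by $e$ the positive edge from $o$ to $to$. Subtrees are
non-empty and are identified with their vertex sets. The \textbf{branches} at a
vertex $v$ are the connected components of $\Tree\sm\{v\}$. We write $\Lambda_x$
for the stabilizer in $\Lambda$ of a vertex or an edge $x$. The following facts
are standard.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The group $\Gamma$ acts transitively on the vertices and on the
positive edges, with $\Gamma_o=B$ and $\Gamma_e=\la b^n\ra$.
\item\label{T2} Each vertex $v$ has $\abs n$ outgoing and $\abs m$ incoming
edges, and a generator of $\Gamma_v\cong\Z$ permutes each of these two families
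as a single cycle. Hence it preserves no branch at $v$.
\item\label{T3} Consider a word in $b^{\pm1},t^{\pm1}$ that represents
$g\in\Gamma$ and has no subword $tb^jt\inv$ with $m\mid j$ and no subword
$t\inv b^jt$ with $n\mid j$. Its prefixes, applied to $o$, run through the
geodesic $[o,go]$, and $d(o,go)$ is its number of letters $t^{\pm1}$.
\end{enumerate}

For $\Lambda\leq\Gamma$ and $v=go$, put
$L_\Lambda(v)\coloneqq[\Gamma_v:\Lambda_v]$. This is the size of the $B$-orbit
of $\Lambda g$ in $\Lambda\bs\Gamma$. If $f$ is a positive edge from $v$ to $w$,
then $\Gamma_f$ has index $\abs n$ in the cyclic group $\Gamma_v$ and index
$\abs m$ in the cyclic group $\Gamma_w$. Therefore
\begin{equation}\label{eq:transfer}
\frac{L_\Lambda(v)}{\gcd(L_\Lambda(v),n)}=[\Gamma_f:\Lambda_f]
=\frac{L_\Lambda(w)}{\gcd(L_\Lambda(w),m)}.
\end{equation}
In particular, $L_\Lambda$ is finite everywhere or infinite everywhere.

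\subsection{Subgroups with infinite quotient}

The set $\Jc$ consists of the subgroups with infinitely many orbits in $V$. It
is stable under conjugation and under passing to subgroups. It contains
$\ker\chi$, whose orbits are the level sets of $go\mapsto\chi(g)$.

\begin{lemma}\label{lem:core}
Every finitely generated $\Lambda\in\Jc$ preserves a subtree $Y$ that contains
$o$ and is a finite union of $\Lambda$-orbits. The function $d(\cdot,Y)$ is
unbounded.
\end{lemma}

\begin{proof}
Let $S\ni1$ be a finite generating set of $\Lambda$, let $F$ be the union of the
segments $[o,so]$ for $s\in S$, and let $Y\coloneqq\Lambda F$. This set is
connected, because $F$ meets $sF$ for all $s\in S$. If $d(\cdot,Y)$ were bounded
by $R$, every $\Lambda$-orbit would meet the $R$-neighborhood of $F$. That
neighborhood is finite, which contradicts $\Lambda\in\Jc$.
\end{proof}

\section{Gluing two subgroups}

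\begin{lemma}\label{lem:branch}
Let $\Lambda$ preserve a subtree $Y$, let $v\notin Y$, and let $P$ be the branch
at $v$ that contains $Y$. Then $\Lambda_v$ fixes the geodesic from $v$ to $Y$
pointwise, and every $\lambda\in\Lambda\sm\Lambda_v$ maps $V\sm P$ into $P$.
\end{lemma}

\begin{proof}
An element $\lambda\in\Lambda$ maps the geodesic from $x$ to $Y$ onto the
geodesic from $\lambda x$ to $Y$, and preserves the distance to $Y$. Taking
$x=v$ gives the first claim. If neither $x$ nor $\lambda x$ lies in $P$, then
both geodesics pass through $v$. On each of them $v$ is the only vertex at
distance $d(v,Y)$ from $Y$, so $\lambda v=v$.
\end{proof}

\begin{proposition}[Gluing]\label{prop:gluing}
Let $v$ be a vertex and $z$ a generator of $\Gamma_v$. Let $\Lambda$ and
$\Lambda'$ preserve subtrees $Y$ and $Y'$ respectively, both contained in the
same branch at $v$. Assume that $\Lambda_v=\Lambda'_v$, and set
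\[
\Delta\coloneqq\la\Lambda,\ z\Lambda'z\inv\ra .
\]
\begin{enumerate}[label=(\arabic*)]
\item\label{G1} The group $\Delta$ belongs to $\Jc$.
\item\label{G2} For all $y\in Y$ and $\delta\in\Delta\sm\Lambda$, we have
$d(y,\delta y)>d(v,Y)$. For all $y'\in Y'$ and
$\delta\in(z\inv\Delta z)\sm\Lambda'$, we have $d(y',\delta y')>d(v,Y')$.
\item\label{G3} If $\Lambda'$ does not fix $v$, then $\Delta\neq\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P_1$ be the branch at $v$ containing $Y$ and $Y'$, and let
$P_2\coloneqq zP_1$. These branches are disjoint by \ref{T2}. Put
$\Lambda_1\coloneqq\Lambda$ and $\Lambda_2\coloneqq z\Lambda'z\inv$, so that
$\Lambda_i$ preserves a subtree of $P_i$. Since $\Gamma_v$ is abelian, the
stabilizer of $v$ in both groups is $D\coloneqq\Lambda_v$. By
Lemma~\ref{lem:branch},
\begin{equation}\label{eq:pingpong}
s(V\sm P_i)\subseteq P_i\qquad\text{for all }s\in\Lambda_i\sm D
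\quad(i=1,2).
\end{equation}
Write $\delta\in\Delta\sm D$ as a shortest product of elements of
$\Lambda_1\cup\Lambda_2$. The factors then lie alternately in $\Lambda_1\sm D$
and $\Lambda_2\sm D$. By \eqref{eq:pingpong}, any such alternating product whose
leftmost factor is in $\Lambda_i$ and whose rightmost factor is in $\Lambda_j$
maps $V\sm P_j$ into $P_i$.

\ref{G1} Let $P_3$ be a third branch at $v$. Every element of $\Delta\sm D$ maps
$P_3$ into $P_1\cup P_2$. So two vertices of $P_3$ in the same $\Delta$-orbit
are in the same $D$-orbit. The $D$-orbits are finite, because $D$ fixes $v$ and
$\Tree$ is locally finite. As $P_3$ is infinite, it meets infinitely many
$\Delta$-orbits.

\ref{G2} An element $\delta\in\Delta\sm\Lambda$ can be written
$\delta=\lambda u\mu$, where $\lambda,\mu\in\Lambda$ and $u$ is an alternating
product that begins and ends in $\Lambda_2\sm D$. Since
$\mu y\in Y\subseteq P_1$, we get $u\mu y\in P_2$. Hence
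\[
d(\delta y,y)\geq d(\delta y,Y)=d(u\mu y,Y)>d(v,Y).
\]
The second assertion is the first one for
$z\inv\Delta z=\la\Lambda',z\inv\Lambda z\ra$.

\ref{G3} In this case $\Lambda_2\sm D$ is non-empty. Its elements send $Y$ into
$P_2$, so they are not in $\Lambda$.
\end{proof}

\begin{remark}\label{rem:convergence}
Item~\ref{G2} is used as follows. Fix a vertex $y$ and a subgroup $\Lambda$.
Suppose that $\Lambda\leq\Delta_j$, and that every element of
$\Delta_j\sm\Lambda$ moves $y$ by more than $R_j\geq0$, where $R_j\to\infty$.
Then $(\Delta_j)_y=\Lambda_y$. Moreover $\Delta_j\to\Lambda$, since a given
$g\notin\Lambda$ is outside $\Delta_j$ as soon as $R_j\geq d(y,gy)$.
\end{remark}

\section{Perfect kernel}

\subsection{Approximation by doubles}

\begin{theorem}\label{thm:kernel}
If $\abs m,\abs n\geq2$, then $\PK(\Gamma)=\Jc$.
\end{theorem}

\begin{proof}
A subgroup outside $\Jc$ is the fundamental group of a finite graph of cyclic
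groups \cite[Section I.5.4]{Ser}, so it is finitely generated. Let
$\Lambda\notin\Jc$. As $\Lambda$ is finitely generated, the subgroups containing
it form a neighborhood of $\Lambda$. They are all outside $\Jc$, hence finitely
generated, so this neighborhood is countable. Thus $\PK(\Gamma)\subseteq\Jc$.

For the other inclusion, we show that no $\Lambda\in\Jc$ is isolated in $\Jc$.
If $\Lambda$ is not finitely generated, it is a limit of proper subgroups of
itself, and these are in $\Jc$. So assume that $\Lambda$ is finitely generated.

\emph{Case 1: $\Lambda$ fixes no edge.} Take $Y\ni o$ as in
Lemma~\ref{lem:core}. For $j\geq1$, choose a vertex $v$ with $d(v,Y)\geq j$ and
a generator $z$ of $\Gamma_v$, and let
$\Delta_j\coloneqq\la\Lambda,z\Lambda z\inv\ra$. The group $\Lambda_v$ fixes an
edge by Lemma~\ref{lem:branch}, so $\Lambda$ does not fix $v$.
Proposition~\ref{prop:gluing}, with $\Lambda'=\Lambda$ and $Y'=Y$, shows that
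$\Delta_j\in\Jc\sm\{\Lambda\}$ and that $\Delta_j\to\Lambda$.

\emph{Case 2: $\Lambda$ fixes an edge.} After conjugating,
$\Lambda\leq\la b^n\ra$. The element $h\coloneqq btbt\inv$ commutes with
$b^n=tb^mt\inv$, and $d(o,h^ko)=2\abs k$ for all $k\in\Z$ by \ref{T3}. For
$j\geq1$, the group $\Delta_j\coloneqq\Lambda\la h^j\ra$ is contained in
$\ker\chi$, so it is in $\Jc$. It contains $h^j\notin\Lambda$, and every element
of $\Delta_j\sm\Lambda$ moves $o$ by at least $2j$. Again
$\Delta_j\in\Jc\sm\{\Lambda\}$ and $\Delta_j\to\Lambda$.
\end{proof}

\subsection{Explicit description}\label{sec:explicit}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
When $\abs m,\abs n\geq2$, it remains to identify $\Jc$.

Suppose that $\abs m\neq\abs n$. Finite index subgroups are outside $\Jc$.
Conversely, let $\Lambda\notin\Jc$. If $L_\Lambda$ were infinite, $\Lambda$
would act freely on $\Tree$. The finite graph $\Lambda\bs\Tree$ would then have
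$\abs n$ outgoing and $\abs m$ incoming edges at every vertex, and counting its
edges would give $\abs m=\abs n$. So $L_\Lambda$ is finite, and
$\Lambda\bs\Gamma$ is a finite union of finite $B$-orbits.

Suppose that $\abs m=\abs n$. Then $\la b^m\ra$ is normal in $\Gamma$ and has
finite index in $B$. So $\Lambda\bs\Gamma/B$ is infinite if and only if
$\Lambda\bs\Gamma/\la b^m\ra$ is, that is, if and only if $\pi(\Lambda)$ has
infinite index.

Finally, suppose that $\abs m=1$ or $\abs n=1$. Since
$\BS(m,n)\cong\BS(n,m)\cong\BS(-m,-n)$, we may take $m=1$. Then
$\Gamma\cong A\rtimes\Z$ with $A=\Z[1/n]$. A subgroup of $\Gamma$ is generated
by its intersection with $A$ and one further element. A non-zero subgroup of $A$
contains $k\Z$ for some $k\geq1$. The torsion group $A/k\Z$ has finitely many
non-trivial primary components, each a cyclic group or a Pr\"ufer group, so it
has countably many subgroups. Hence $\Sub(\Gamma)$ is countable and
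$\PK(\Gamma)$ is empty.
\end{proof}

\section{Phenotype and topological transitivity}

\subsection{Phenotypes and distant stabilizers}

\begin{lemma}\label{lem:invariance}
We have $\Ph(L_\Lambda(v))=\PH(\Lambda)$ for every subgroup $\Lambda$ and every
vertex $v$. In particular, $\PH$ is invariant under conjugation.
\end{lemma}

\begin{proof}
The equality holds at $v=o$, so it suffices to compare the values $k$ and $\ell$
of $L_\Lambda$ at the two ends of an edge. We may assume that they are finite.
For a prime $p$ with $\abs m_p=\abs n_p=a$, Equation~\eqref{eq:transfer} gives
$\max(\abs k_p,a)=\max(\abs\ell_p,a)$. Thus $\Ph(k)=\Ph(\ell)$. The last claim
follows from $L_{g\inv\Lambda g}(o)=L_\Lambda(go)$.
\end{proof}

Let $H$ be the branch at $o$ that contains $to$. For $N\geq1$, set
\[
v_N\coloneqq t^Nbt^{-2N}o .
\]
By \ref{T3}, the geodesic $[o,v_N]$ has length $3N$ and passes through $to$ and
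$t^No$. So $v_N\in H$. If a subtree $Y$ is disjoint from $H$, then it lies in
the branch at $v_N$ containing $o$, the geodesic from $v_N$ to $Y$ passes
through $o$, and $d(v_N,Y)\geq3N$.

\begin{lemma}\label{lem:far}
Let $\Lambda$ be a subgroup of phenotype $q$ that preserves a subtree disjoint
from $H$. Then $\Lambda_{v_N}=\la b^q\ra\cap\Gamma_{v_N}$ for all large $N$.
\end{lemma}

\begin{proof}
Let $k\coloneqq L_\Lambda(o)$. By Lemma~\ref{lem:branch}, $\Lambda_{v_N}$ fixes
$o$, so $\Lambda_{v_N}=\la b^k\ra\cap\Gamma_{v_N}$. This settles the case
$k=\infty$. Assume that $k$ is finite and that $N\geq k$. Since $q$ divides $k$,
we only have to prove the following: if $j\neq0$ is a multiple of $q$ and $b^j$
fixes $v_N$, then $k$ divides $j$.

Let $\Gamma$ act on $\Q$ by $b\cdot x=x+1$ and $t\cdot x=(n/m)x$. Then
$g\inv b^jg$ acts as the translation by $j(m/n)^{\chi(g)}$. If $b^j$ fixes $go$,
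then $g\inv b^jg\in B$, so this number is an integer. Our element $b^j$ fixes
$[o,v_N]$, hence it fixes $e$, $t^No$ and $v_N$. Consequently
\[
n\mid j,\qquad j(m/n)^N\in\Z,\qquad j(m/n)^{-N}\in\Z .
\]
Now let $p$ be a prime.
\begin{itemize}
\item If $\abs m_p\neq\abs n_p$, then $\abs j_p\geq N\geq\abs k_p$.
\item If $\abs m_p=\abs n_p\geq\abs k_p$, then
$\abs j_p\geq\abs n_p\geq\abs k_p$.
\item If $\abs m_p=\abs n_p<\abs k_p$, then $\abs j_p\geq\abs q_p=\abs k_p$.
\end{itemize}
So $k$ divides $j$.
\end{proof}

\subsection{Topological transitivity}

The next lemma lets us apply Lemma~\ref{lem:far} to several subgroups at once.

\begin{lemma}\label{lem:halftree}
Let $\Lambda_1,\dots,\Lambda_s\in\Jc$ be finitely generated, and let
$Y_1,\dots,Y_s$ be subtrees given by Lemma~\ref{lem:core}. There is $g\in\Gamma$
such that $gH$ is disjoint from all the $Y_i$.
\end{lemma}

\begin{proof}
For a vertex $x$, let $S(x)\coloneqq\{y\in V\colon x\in[o,y]\}$. This set
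contains balls of arbitrarily large radius. The distance to the non-empty set
$V\sm Y_i$ is $\Lambda_i$-invariant, hence bounded on $Y_i$. So $S(x)$ contains
a vertex $x'\notin Y_i$. As $Y_i$ is a subtree containing $o$, we get
$S(x')\subseteq S(x)\sm Y_i$. Doing this for $i=1,\dots,s$ in turn, we find $x$
such that $S(x)$ misses all the $Y_i$. One of the $\abs n\geq2$ outgoing edges
at $x$ leads away from $o$. Writing it as $ge$, we have $gH\subseteq S(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The sets $\PK_q$ are invariant by Lemma~\ref{lem:invariance}. None of them is
empty, since $\la b^k\ra\leq\ker\chi$ lies in $\PK_{\Ph(k)}$ by
Theorem~\ref{thm:kernel}. There are infinitely many of them, since $\Ph(p)=p$
for every prime $p\nmid mn$. For finite $k$, the condition
$\Lambda\cap B=\la b^k\ra$ is open, as it only involves $b,b^2,\dots,b^k$. So
$\PK_q$ is open in $\PK(\Gamma)$ for finite $q$, and $\PK_\infty$ is closed.

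Let $U_1,\dots,U_r,U'_1,\dots,U'_r$ be non-empty open subsets of $\PK_q$. We
look for $z\in\Gamma$ such that $z\inv U_iz$ meets $U'_i$ for every $i$. Each
$\Lambda\in\PK_q$ is a limit of finitely generated subgroups of $\Lambda$
containing $\Lambda\cap B$, and these belong to $\PK_q$. So we can pick finitely
generated $\Lambda_i\in U_i$ and $\Lambda'_i\in U'_i$. Conjugating all the $2r$
open sets by the same element does not change the problem. By
Lemma~\ref{lem:halftree}, we may therefore assume that $\Lambda_i$ and
$\Lambda'_i$ preserve subtrees $Y_i$ and $Y'_i$ disjoint from $H$.

For large $N$, Lemma~\ref{lem:far} shows that these $2r$ subgroups have the same
stabilizer at $v_N$. Let $z_N$ generate $\Gamma_{v_N}$, and apply
Proposition~\ref{prop:gluing} to
\[
\Delta_{i,N}\coloneqq\la\Lambda_i,\ z_N\Lambda'_iz_N\inv\ra .
\]
By \ref{G1}, this group is in $\Jc=\PK(\Gamma)$. By \ref{G2} and
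Remark~\ref{rem:convergence}, it has the same stabilizer as $\Lambda_i$ at any
vertex of $Y_i$, so its phenotype is $q$ by Lemma~\ref{lem:invariance}. Since
$v_N$ is at distance at least $3N$ from $Y_i$ and from $Y'_i$, they also give
\[
\Delta_{i,N}\longrightarrow\Lambda_i
\quad\text{and}\quad
z_N\inv\Delta_{i,N}z_N\longrightarrow\Lambda'_i
\qquad(N\to\infty).
\]
Thus $z=z_N$ works for all large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Lemma~\ref{lem:invariance}, the sizes of all the $B$-orbits in a transitive
$\Gamma$-set have the same phenotype. Conversely, suppose that
$\Ph(k)=\Ph(\ell)$. The groups $\Lambda\coloneqq\la b^k\ra$ and
$\Lambda'\coloneqq t\inv\la b^\ell\ra t$ have the same phenotype, and they
preserve the subtrees $\{o\}$ and $\{t\inv o\}$, which are disjoint from $H$. By
Lemma~\ref{lem:far}, Proposition~\ref{prop:gluing} applies at $v=v_N$ for large
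$N$. By \ref{G2}, the resulting group $\Delta=\la\Lambda,z\Lambda'z\inv\ra$
satisfies $L_\Delta(o)=k$ and $L_\Delta(zt\inv o)=\ell$. In other words, the
$B$-orbits of the points $\Delta$ and $\Delta zt\inv$ of $\Delta\bs\Gamma$ have
sizes $k$ and $\ell$. These orbits are distinct, because $\chi$ vanishes on
$\Delta$ and on $B$, while $\chi(zt\inv)=-1$.
\end{proof}

\end{document}
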